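\documentclass[reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\Gam}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\tht}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mz}{\mathscr{M}_0}
\newcommand{\Ml}{\mathscr{M}_{\log}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\nrm}[1]{\lVert#1\rVert}
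\newcommand{\jp}[1]{\langle#1\rangle}

\title[The sharp threshold for mildly dissipative active scalars]{On the sharp threshold for well-posedness of mildly dissipative active scalar equations in borderline Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized surface quasi-geostrophic equations, with logarithmic dissipation and a logarithmically modified constitutive law, in frequency-weighted versions of the borderline space $H^{1+\be}(\RR^2)$, $0\le\be\le2$. Kumar and Martinez found a sufficient condition for local well-posedness in this setting. We replace it by a weaker condition and prove, under structural assumptions on the symbols, that the new condition is also necessary: when it fails, some data have no solution that stays bounded in the space on any time interval. For dissipation of logarithmic order $\mu>0$ and a constitutive law of logarithmic order $\tmu$ (nonzero if $\be=2$), the problem is well-posed in $H^{1+\be}$ if and only if $\mu\ge\tmu+1/2$. This settles the range $0<\mu\le\tmu+1/2$, which they left open. Non-existence is derived from a transport equation in frequency space that governs symmetric solutions for short times.
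\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} generalized SQG equation, logarithmic dissipation, borderline regularity, endpoint well-posedness, non-existence, norm inflation}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem on $\RR^2$ for the active scalar equations
\begin{align}\label{eq:main}
\begin{cases}
\partial_t\tht+m(D)\tht+u\cdot\nabla\tht=0,\qquad \tht(0)=\tht_0,\\
u=-\nabla^\perp\Lambda^{\be-2}p(D)\tht,
\end{cases}
\end{align}
where $\be\in[0,2]$, $\Lambda=(-\Delta)^{1/2}$, and the radial symbols $m\ge0$ and $p>0$ grow at most like a power of the logarithm. The data lie in $H^{1+\be}_\om$, the Sobolev space of order $1+\be$ with an additional logarithmic frequency weight $\om$. We ask which triples $(m,p,\om)$ make this problem locally well-posed.

When $m=0$ and $p=1$, \eqref{eq:main} is the generalized surface quasi-geostrophic (gSQG) family. It contains the 2D Euler equation ($\be=0$) and the SQG equation ($\be=1$), and it is locally well-posed in $H^s$ for $s>1+\be$; see \cite{CCCGW,HKZ} for the singular range $\be>1$. At $s=1+\be$ the velocity need not be Lipschitz. J.~Bourgain and D.~Li \cite{BL} proved strong ill-posedness at this regularity for the Euler equation, and T.~Elgindi and I.-J.~Jeong \cite{EJ} gave a shorter proof. The SQG equation was treated by D.~C\'ordoba and L.~Mart\'inez-Zoroa \cite{CM1}, and by I.-J.~Jeong and J.~Kim \cite{JK}, whose method covers $\be\in[0,1]$. For $\be\in(1,2)$, ill-posedness is known in H\"older spaces \cite{CM2} and in a range of Sobolev spaces below the critical one \cite{CLM}.

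Logarithmic modifications can restore well-posedness. For $m=0$ and $p(D)=\ln^{\tmu}(e-\Delta)$ with $\tmu<-1/2$, this was shown by D.~Chae and J.~Wu \cite{CW} when $\be\le1$, and by M.S.~Jolly, A.~Kumar and V.R.~Martinez \cite{JKM} when $1<\be<2$. For $\be=0$ these solutions are global, by recent work of Z.~Radke \cite{R}, while H.~Kwon \cite{Kw} proved ill-posedness for $-1/2\le\tmu<0$. E.~Cozzi, N.~Harrison and Z.~Radke \cite{CHR} proved that the Euler equation remains ill-posed if the critical space carries a logarithmic weight of order at most $1/2$.

The dissipative problem at borderline regularity was introduced by A.~Kumar and V.R.~Martinez \cite{KM}, and theirs is the work closest to this one. Their main theorem gives local well-posedness and a mild smoothing effect under a joint condition on $(m,p,\om)$, recalled in Remark~\ref{rmk:KM}. For $m(D)=\ln^\mu(I-\Delta)$, $p(D)=\ln^{\tmu}(e-\Delta)$ and $\om=1$, the condition reads $\mu>\tmu+1/2$. They suggested that this threshold is sharp, and they recorded the range $0<\mu\le\tmu+1/2$ as open, even for $\be=0$ \cite[Remark 3.3]{KM}. At $\be=2$ and higher regularity, D.~Chae, I.-J.~Jeong and S.-J.~Oh \cite{CJO} proved ill-posedness for $\mu<\tmu$, and with J.~Na \cite{CJNO} they proved well-posedness for $\mu>\tmu=1$.

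We determine the threshold for the whole family. For $\be<2$ the criterion is
\begin{align}\label{eq:criterion}
\left(\int_1^y\frac{p^2(r)}{\om^2(r)}\frac{dr}{r}\right)^{1/2}\le C\,(1+m(y)),\qquad y\ge1,
\end{align}
and it has a variant for $\be=2$. Theorem~\ref{thm:wp} shows that the criterion is sufficient. It contains the main theorem of \cite{KM} and reaches the endpoint $\mu=\tmu+1/2$. Theorem~\ref{thm:ip} shows that it is necessary, under structural assumptions that hold for powers of logarithms and of iterated logarithms. That theorem allows $m=0$. It therefore also gives non-existence in $H^{1+\be}$ for the inviscid gSQG equation with $1<\be<2$, a case that we have not found in the literature.

Sufficiency rests on a symmetrization of the energy identity in Fourier variables, which encodes the commutator structure exploited in \cite{CCCGW,HKZ,KM}. At the endpoint the dissipation absorbs only a small multiple of the nonlinearity, so we propagate the smallness of the high frequencies of the datum. Such a splitting is customary in critical problems (compare \cite{Mi}). Using auxiliary frequency weights to obtain continuity of the flow is also a known device \cite{KT}.

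\subsection{The strain system}
We describe informally how ill-posedness arises. Put $a(r)=r^{\be-2}p(r)$, and let $\tht$ be odd in both variables. If one keeps only the action of low frequencies on much higher ones, \eqref{eq:main} becomes
\begin{align}\label{eq:model}
\partial_t\hat\tht+m\hat\tht=\sigma(t,|\xi|)\,(\xi_2\partial_{\xi_2}-\xi_1\partial_{\xi_1})\hat\tht,\qquad
\sigma(t,y)=\int_{|\eta|\le y}\big(a(|\eta|)-a(y)\big)\eta_1\eta_2\,\hat\tht(t,\eta)\,d\eta.
\end{align}
We call \eqref{eq:model} the \emph{strain system}. It moves each dyadic shell along the hyperbolas $\xi_1\xi_2=\text{const}$, and it preserves the sign of $\xi_1\xi_2\hat\tht$. For $\be<2$, the left side of \eqref{eq:criterion} measures the largest strain that a datum of unit norm can exert at frequency $y$. If this is much larger than $1+m(y)$, a shell can be stretched by any prescribed factor before dissipation acts. Section~\ref{sect:strain} proves that every bounded solution with symmetric datum obeys \eqref{eq:model} on that time scale, in a weak sense.

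Odd-odd data spread over many scales, and the use of a hypothetical bound on the critical norm to reach a contradiction, come from \cite{BL,EJ,JK}. The formula for $\sigma$ is a frequency-space relative of the key lemma of A.~Kiselev and V.~\v Sver\'ak \cite{KS}, and leading-order models have been used to prove ill-posedness in \cite{CM1,SK}. Our argument differs in that it uses no particle trajectories and no approximate solution. This is what lets it handle nonlocal dissipation and singular velocities.

\section{Mathematical Preliminaries}

Functions of $x$ are real-valued. We write $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$, $\jp{f,g}=\int\hat f\,\overline{\hat g}\,d\xi$ and $\nrm f=\jp{f,f}^{1/2}$. Also $\jp r=(1+r^2)^{1/2}$ and $\eta\wedge\xi=\eta_1\xi_2-\eta_2\xi_1$. For a radial symbol $v$ we write $v(\xi)=v(|\xi|)$, and inside norms and inner products $vf$ means $v(D)f$. The multiplier with symbol $\one_{\{|\xi|\le N\}}$ is denoted by $J_N$. The signs $\lesssim$ and $\approx$ denote one-sided and two-sided bounds up to constants.

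\subsection{Multiplier classes}
Let $\Mz$ be the set of positive continuous functions $v$ on $[0,\infty)$ that are locally Lipschitz on $(0,\infty)$ and satisfy $r|v'(r)|\lesssim v(r)$. Let $\Ml$ consist of those $v\in\Mz$ for which $v(s)\approx v(r)$ whenever $1\le r\le s\le r^2$. Both classes are closed under sums, products and real powers. By iteration, each $v\in\Ml$ satisfies, for every $\delta>0$,
\begin{align}\label{eq:slow}
\frac{v(s)}{v(r)}+\frac{v(r)}{v(s)}\le C\left(\frac{\ln(e+s)}{\ln(e+r)}\right)^{C}\le C_\delta\left(\frac{\jp s}{\jp r}\right)^{\delta},\qquad0\le r\le s.
\end{align}
The following assumption is in force throughout.
\begin{description}
\item[(A)] $m\ge0$; the functions $m_1:=1+m$ and $\om$ belong to $\Ml$; and $p\in\Mz$ satisfies $p(r)\lesssim\ln^{\gamma_0}(e+r)$ for some $\gamma_0\ge0$.
\end{description}
Set $\chi=1$ if $\be=2$ and $\chi=0$ otherwise. Define
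\begin{align}\label{def:Gam}
I_v(y)=\Big(1+\int_1^{\max\{1,y\}}v^2(r)\frac{dr}r\Big)^{1/2},\qquad q=\frac p\om,\qquad \Gam=I_q+\chi\,p\,I_{1/\om}.
\end{align}
Integration over $[y/2,y]$ shows that $v\lesssim I_v$ for $v\in\Mz$. In particular $q\lesssim\Gam$. If $v\in\Ml$, integration over $[\sqrt y,y]$ and the substitution $r\mapsto r^2$ give
\begin{align}\label{eq:Iv}
v^2(y)\ln(e+y)\lesssim I_v^2(y),\qquad I_v\in\Ml.
\end{align}

\subsection{Frequency-weighted Sobolev spaces}
Let $H=H^{1+\be}_\om$ have norm $\nrm f_H=\nrm{\jp D^{1+\be}\om f}$. Put $z(r)=\jp r^{-2}$ if $\be>0$ and $z(r)=r^{-2}$ if $\be=0$, and let $Y$ have norm $\nrm f_Y=\nrm{z^{1/2}f}$. The inner products of $H$ and $Y$ carry the same subscripts. We set
\[
X=H\cap Y,\qquad Z=H^{\be+1/2}\cap Y.
\]
Thus $X=H^{1+\be}_\om$ for $\be>0$ and $X=H^1_\om\cap\dot H^{-1}$ for $\be=0$. These are the phase spaces of \cite{KM}. Since $X\subset H^{\be+3/4}$ and $Y\subset H^{-1}$, interpolation gives
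\begin{align}\label{eq:interp}
\nrm f_Z\lesssim\nrm f_Y^{1/15}\nrm f_X^{14/15}.
\end{align}

Recall that $a(r)=r^{\be-2}p(r)$. The nonlinearity in \eqref{eq:main} is $B(\tht,\tht)$, where
\begin{align}\label{def:B}
\widehat{B(f,g)}(\xi)=\int a(\eta)(\eta\wedge\xi)\hat f(\eta)\hat g(\xi-\eta)\,d\eta.
\end{align}
By the Cauchy--Schwarz inequality, $\int\jp\eta^{1/4}|\eta|a(\eta)|\hat f(\eta)|d\eta\lesssim\nrm f_Z$. Since $|\xi|z^{1/2}(\xi)\le1$, Young's inequality yields
\begin{align}\label{eq:bilinear}
\nrm{\jp D^{1/4}B(f,g)}_Y\lesssim\nrm f_Z\nrm g_Z.
\end{align}
This holds with absolute values inside \eqref{def:B}, which justifies the symmetrizations below.

A \emph{solution} on $[0,T]$ means a distributional solution of \eqref{eq:main} in $L^\infty(0,T;X)$. By \eqref{eq:bilinear} it is Lipschitz in time with values in $Y$, after modification on a null set. By \eqref{eq:interp} it then belongs to $C([0,T];Z)\cap C^1([0,T];Y)$, and its bound in $X$ holds at every time.

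\section{Statements of Main Results}

We write $v\ll m_1$ if for each $\eps>0$ there is $C_\eps$ such that $v\le\eps m_1+C_\eps$. Our criterion is
\begin{align}\label{cond:main}
\sup_{y\ge0}\frac{\Gam(y)}{m_1(y)}<\infty\qquad\text{and}\qquad\chi p\ll m_1.
\end{align}
For $\be<2$ this is \eqref{eq:criterion}. For $\be=2$ the second requirement follows from the first if $I_{1/\om}$ is unbounded, for instance if $\om=1$.

\begin{Thm}\label{thm:wp}
Let $\be\in[0,2]$, and assume \textup{(A)} and \eqref{cond:main}. Every point of $X$ has a neighborhood $U$ and a time $T>0$ with the following properties.
\begin{enumerate}
\item For each $\tht_0\in U$, \eqref{eq:main} has exactly one solution in $C([0,T];X)$. It satisfies $m_1(D)^{1/2}\tht\in L^2(0,T;H)$.
\item The map $\tht_0\mapsto\tht$ is continuous from $U$ to $C([0,T];X)$.
\item If $\nu\in C^1([0,\infty))$ satisfies $0\le\nu\lesssim m_1$ and $0\le r\nu'(r)\lesssim1$, then there is $\lambda>0$ such that
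\[
\sup_{0\le t\le T}\nrm{e^{\lambda t\nu(D)}\tht(t)}_H\le2\nrm{\tht_0}_H.
\]
\end{enumerate}
If $\Gam\ll m_1$, then $U$ may be any ball of $X$.
\end{Thm}

The converse uses the following assumptions.
\begin{description}
\item[(B1)] $p\in\Ml$, and $m$ is nondecreasing.
\item[(B2)] If $\be=2$, then $p$ is monotone, $rp'/p\to0$ and $rm'/m_1\to0$ as $r\to\infty$, and
\begin{align}\label{cond:nondeg}
\int_2^y\frac{|p(r)-p(y)|^2}{\om^2(r)}\frac{dr}r\gtrsim\Gam^2(y)\qquad\text{for large }y.
\end{align}
\end{description}
Some condition like \eqref{cond:nondeg} is needed, because the nonlinearity vanishes when $\be=2$ and $p$ is constant.

\begin{Thm}\label{thm:ip}
Let $\be\in[0,2]$. Assume \textup{(A)}, \textup{(B1)} and \textup{(B2)}, and suppose that \eqref{cond:main} fails.
\begin{enumerate}
\item There is $\tht_0\in X$ for which \eqref{eq:main} has no solution in $L^\infty(0,T;X)$ for any $T>0$. If $\Gam/m_1$ is unbounded, $\nrm{\tht_0}_X$ can be taken arbitrarily small.
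\item If $\be<2$, then for every $\delta>0$ there are a Schwartz function $\tht_0$ and a smooth solution on an interval $[0,t_*]$ such that
\[
\nrm{\tht_0}_X\le\delta,\qquad t_*\le\delta,\qquad\nrm{\tht(t_*)}_X\ge1/\delta.
\]
\end{enumerate}
\end{Thm}

\begin{Rmk}\label{rmk:KM}
In \cite[Theorems 3.1 and 3.2]{KM}, the symbols $p=p_a/p_b$, $\om=\om_a/\om_b$ and $m_1$ are quotients of nondecreasing functions. The classes used there satisfy $p\in\Mz$ and $\om,m_1\in\Ml$. The hypothesis is equivalent to
\[
I_q+pI_{1/\om}+p_a\om_b\lesssim m_1^{\gamma}\qquad\text{for some }\gamma<1.
\]
It implies (A) and $\Gam\ll m_1$, so Theorem~\ref{thm:wp} contains both results. The improvement is that $\gamma=1$ is allowed, the third term is removed, and for $\be<2$ the second term is removed too. When \eqref{cond:main} holds but $\Gam\ll m_1$ does not, our existence time depends on the profile of the datum. We do not know whether it can be taken uniform on balls.
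\end{Rmk}

We now specialize to the two families of symbols considered in \cite{KM}. Below, \emph{well-posed} means that conclusions (1)--(3) of Theorem~\ref{thm:wp} hold, and \emph{ill-posed} means that the conclusions of Theorem~\ref{thm:ip} hold.

\begin{Cor}\label{cor:log}
Let $\mu>0$ and $\tmu,\rho\in\RR$, with $\tmu\ne0$ if $\be=2$. Let
\[
m(D)=\ln^\mu(I-\Delta),\qquad p(D)=\ln^{\tmu}(e-\Delta),\qquad\om(D)=\ln^\rho(e-\Delta).
\]
Then \eqref{eq:main} is well-posed in $X$ if
\[
\mu+\rho\ge\tmu+\tfrac12\qquad\text{and, when }\be=2,\quad\mu>\tmu.
\]
It is ill-posed in all other cases. In particular, for $\rho=0$ it is well-posed if and only if $\mu\ge\tmu+1/2$.
\end{Cor}

\begin{Cor}\label{cor:loglog}
Let $\mu,\tmu$ be as above, and let
\[
m(D)=\ln^\mu(I+\ln(I-\Delta)),\qquad p(D)=\ln^{\tmu}(e+\ln(I-\Delta)),\qquad\om(D)=\ln^{1/2}(e-\Delta).
\]
Then \eqref{eq:main} is well-posed in $X$ if $\mu\ge\tmu+1/2$, and ill-posed otherwise.
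\end{Cor}

\begin{proof}[Proof of the corollaries]
Put $\ell(y)=\ln y$ for Corollary~\ref{cor:log}. Put $\ell(y)=\ln\ln y$ and $\rho=0$ for Corollary~\ref{cor:loglog}. For large $y$ we have $m_1\approx\ell^\mu$ and $dy/(y\om^2)\approx\ell^{-2\rho}d\ell$, and $p/\ell^{\tmu}$ has a positive limit. Hence $I_q\approx\ell^{\tmu-\rho+1/2}$ if this exponent is positive, and $I_q\lesssim(\ln\ell)^{1/2}$ otherwise. The same holds for $I_{1/\om}$ with $\tmu$ replaced by $0$. This turns \eqref{cond:main} into the stated inequalities. To verify \eqref{cond:nondeg}, restrict the integral to $\ell(r)\le\ell(y)/2$, where $|p(r)-p(y)|\gtrsim p(r)+p(y)$. The remaining assumptions are immediate.
\end{proof}

\begin{Rmk}
For $m=0$, $\be<2$ and $p,\om\in\Ml$, the two theorems say that \eqref{eq:main} is well-posed exactly when $\int_1^\infty q^2(r)\,dr/r<\infty$. This agrees with the thresholds in \cite{BL,CW,CHR,JK,JKM,Kw}. Some of those works produce data with further properties, such as compact support, which we do not pursue.
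\end{Rmk}

\section{Commutator Estimates}

This section uses only (A). The strain that $f$ exerts at frequency $y>0$ is controlled by
\[
V_f(y)=\int_{|\eta|\le y}|\eta|^2\big(a(\eta)+a(y)\big)|\hat f(\eta)|\,d\eta.
\]

\begin{Lem}\label{lem:V}
For $f\in H$ and $y>0$ we have $V_f(y)\lesssim\Gam(y)\nrm f_H$.
\end{Lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\int_{|\eta|\le y}|\eta|^\be p(\eta)|\hat f|\lesssim I_q(y)\nrm f_H$. In the same way, using \eqref{eq:slow} for $\om$,
\begin{align}\label{eq:hess}
\int_{|\eta|\le y}|\eta|^2|\hat f|\lesssim\nrm f_H\Big(\int_0^y\frac{r^5\,dr}{\jp r^{2+2\be}\om^2(r)}\Big)^{1/2}\lesssim\nrm f_H\begin{cases}y^{2-\be}/\om(y),&\be<2,\\ I_{1/\om}(y),&\be=2.\end{cases}
\end{align}
Multiply \eqref{eq:hess} by $a(y)$ and recall that $q\lesssim\Gam$.
\end{proof}

In the next two proofs we abbreviate $a_\eta=a(\eta)$, and likewise for other symbols. By \eqref{def:B},
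\begin{align}\label{eq:tri}
\jp{B(f,g),h}=\int_{\eta+\xi+\zeta=0}(\eta\wedge\xi)\,a_\eta\,\hat f(\eta)\hat g(\xi)\hat h(\zeta)\,d\eta\,d\xi.
\end{align}
On this set, $\eta\wedge\xi$ changes sign under every transposition of $\eta,\xi,\zeta$. If $|\eta|\le|\xi|\le|\zeta|$, then $|\zeta|\le|\xi|+|\eta|\le2|\xi|$. In that region, every positive symbol $v$ with $r|v'|\lesssim v$ satisfies
\begin{align}\label{eq:mvt}
v_\zeta\approx v_\xi,\qquad|\eta\wedge\xi|\,|v_\zeta-v_\xi|\lesssim|\eta|^2v_\xi.
\end{align}
This applies in particular to $a$ and $z$.

\begin{Lem}\label{lem:energy}
Let $W$ be positive and locally Lipschitz on $(0,\infty)$. Suppose that $r|W'|\le KW$ and that $W(r)\le KW(s)$ for $r\le s$. Then, for $f\in Y\cap H^\infty$,
\[
|\jp{B(f,f),W^2f}|\le C_K\int V_f(|\xi|)\,W^2(\xi)|\hat f(\xi)|^2\,d\xi.
\]
\end{Lem}

\begin{proof}
Let $v=W^2$. Averaging \eqref{eq:tri} over the six permutations replaces the symbol $(\eta\wedge\xi)a_\eta v_\zeta$ by the symmetric symbol
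\[
S=\tfrac16(\eta\wedge\xi)\big[(a_\eta-a_\xi)(v_\zeta-v_\xi)+(a_\xi-a_\zeta)(v_\eta-v_\xi)\big].
\]
It suffices to consider $|\eta|\le|\xi|\le|\zeta|$. There $v_\eta\lesssim v_\xi$, so \eqref{eq:mvt} gives $|S|\lesssim|\eta|^2(a_\eta+a_\xi)W_\xi W_\zeta$. Bound $W_\xi W_\zeta|\hat f(\xi)\hat f(\zeta)|$ by $v_\xi|\hat f(\xi)|^2+v_\zeta|\hat f(\zeta)|^2$. Integrate in $\eta$, with $\xi$ fixed in the first term and with $\zeta$ fixed in the second, where we use $a_\xi\approx a_\zeta$.
\end{proof}

The last estimate controls differences of solutions.

\begin{Lem}\label{lem:diff}
Let $G\ge\Gam$ satisfy $G(s)/G(r)+G(r)/G(s)\le K(\jp s/\jp r)^{1/2}$ for $r\le s$. Then, for $f,w\in X$,
\[
|\jp{B(f,w)+B(w,f),w}_Y|\le C_K\nrm f_H\nrm{G^{1/2}w}_Y^2.
\]
\end{Lem}

\begin{proof}
After symmetrization in $\xi$ and $\zeta$, the inner product is the integral of $S\hat f(\eta)\hat w(\xi)\hat w(\zeta)$, where
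\[
S=\tfrac12(\eta\wedge\xi)\big[(a_\eta-a_\xi)z_\zeta-(a_\eta-a_\zeta)z_\xi\big].
\]
We may assume $|\xi|\le|\zeta|$.

\subsubsection*{Case $|\eta|\le|\xi|$}
The bracket equals $(a_\eta-a_\xi)(z_\zeta-z_\xi)+(a_\zeta-a_\xi)z_\xi$. By \eqref{eq:mvt}, $|S|\lesssim|\eta|^2(a_\eta+a_\xi)(z_\xi z_\zeta)^{1/2}$. As in the previous proof, this region contributes at most $C\int V_f\,z|\hat w|^2$, and Lemma~\ref{lem:V} applies.

\subsubsection*{Case $|\xi|<|\eta|$}
Write $r=|\xi|$ and $s=|\eta|$. Then $s/2\le|\zeta|\le2s$, and so $|S|\lesssim rs\,(a(r)z(s)+a(s)z(r))$. Put $F=\jp\cdot^{1+\be}\om|\hat f|$ and $P=(Gz)^{1/2}|\hat w|$. Since $p\lesssim\om G$, the hypothesis on $G$ and \eqref{eq:slow} give
\[
\frac{p(r)+p(s)}{\om(s)\sqrt{G(r)G(s)}}\lesssim\Big(\frac{\jp s}{\jp r}\Big)^{1/2}.
\]
Using $\jp r^{-1}\le z^{1/2}(r)\le r^{-1}$, we conclude that the integrand is at most $C\,k(r,s)F(\eta)P(\xi)P(\zeta)$, where
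\[
k(r,s)=\Big(\frac{r^{\be-1}}{z^{1/2}(r)\jp s^{1+\be}}+\frac1s\Big)\Big(\frac{\jp s}{\jp r}\Big)^{1/2}.
\]
Uniformly in $s$,
\[
\int_0^sk^2(r,s)\,r\,dr\lesssim\jp s^{-1-2\be}\int_0^s\frac{r^{2\be-1}}{z(r)\jp r}\,dr+\frac{\jp s}{s^2}\int_0^s\frac r{\jp r}\,dr\lesssim1.
\]
When $\be=0$, the first integral converges at the origin because $z=r^{-2}$. By the Cauchy--Schwarz inequality, this region contributes at most
\[
C\Big(\iint_{r<s}k^2F^2(\eta)\,d\xi\,d\eta\Big)^{1/2}\Big(\iint P^2(\xi)P^2(\zeta)\,d\xi\,d\zeta\Big)^{1/2}\lesssim\nrm f_H\nrm{G^{1/2}w}_Y^2.\qedhere
\]
\end{proof}

\section{Well-posedness: Proof of Theorem \ref{thm:wp}}

Assume \eqref{cond:main}. Let $\mathscr R$ be the set of positive, nondecreasing, locally Lipschitz functions $\vr$ on $(0,\infty)$ with $r\vr'\le\vr$. By \eqref{eq:slow}, the weights $W=\vr\jp r^{1+\be}\om$, $\vr\in\mathscr R$, satisfy the hypotheses of Lemma~\ref{lem:energy} with a common $K$.

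\begin{Lem}\label{lem:absorb}
There is $\eps_0>0$ such that, for all $R,N\ge1$, there is $C_*>0$ with the following property. If $f\in X$ and
\begin{align}\label{eq:small}
\nrm f\le R,\qquad\nrm{(I-J_N)f}_H\le\eps_0,
\end{align}
then for all $w\in X$,
\begin{align}\label{eq:absY}
|\jp{B(f,w)+B(w,f),w}_Y|\le\tfrac12\nrm{m_1^{1/2}w}_Y^2+C_*\nrm w_Y^2.
\end{align}
If also $f\in H^\infty$, then for all $\vr\in\mathscr R$,
\begin{align}\label{eq:absH}
|\jp{\vr B(f,f),\vr f}_H|\le\tfrac12\nrm{m_1^{1/2}\vr f}_H^2+C_*\nrm{\vr f}_H^2.
\end{align}
If $\Gam\ll m_1$, every $\eps_0>0$ has this property.
\end{Lem}

\begin{proof}
Split $f=J_Nf+(I-J_N)f$. Both $V_f$ and the inner product in \eqref{eq:absY} are additive under this splitting. By Lemma~\ref{lem:energy}, \eqref{eq:absH} follows once $C_KV_f\le\frac12m_1+C_*$.

For the high frequencies, apply Lemmas~\ref{lem:V} and~\ref{lem:diff} with $G=Cm_1\ge\Gam$. The resulting weight $C'\eps_0m_1$ is at most $m_1/4$ if $\eps_0$ is small.

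For the low frequencies, apply the same lemmas with $\om$ replaced by
\begin{align}\label{def:tom}
\widetilde\om(r)=\ln^{\gamma_0+1}(e+r).
\end{align}
The corresponding function \eqref{def:Gam} satisfies $\widetilde\Gam\lesssim1+\chi p\ll m_1$, and $\nrm{J_Nf}_{H^{1+\be}_{\widetilde\om}}\le C_NR$. We may therefore take $G=\eps m_1+C_\eps$, which satisfies the hypothesis of Lemma~\ref{lem:diff} with a constant independent of $\eps$. For $\eps$ small in terms of $R$ and $N$, the resulting weight is at most $m_1/4+C_*$. If $\Gam\ll m_1$, this choice of $G$ is available for the high frequencies too, and $\eps_0$ need not be small.
\end{proof}

Suppose that $\tht,\tht'$ solve \eqref{eq:main} with right-hand sides $E,E'$, and that both satisfy \eqref{eq:small} at all times. With $f=(\tht+\tht')/2$ and $w=\tht-\tht'$ we have
\begin{align}\label{eq:polar}
B(\tht,\tht)-B(\tht',\tht')=B(f,w)+B(w,f).
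\end{align}
Hence \eqref{eq:absY} and Gronwall's inequality give
\begin{align}\label{eq:stab}
\nrm{w(t)}_Y\le e^{(C_*+1)t}\Big(\nrm{w(0)}_Y+\int_0^t\nrm{E-E'}_Y\,ds\Big).
\end{align}

\subsection{Existence}\label{sect:exist}
Let $\vr_N(r)=\min\{1,r/N\}$, which belongs to $\mathscr R$. For $f\in H$ we have $\nrm{(I-J_N)f}_H\le\nrm{\vr_Nf}_H\to0$ as $N\to\infty$. Thus any given point of $X$ lies in the open set
\[
U=\{f\in X:\ \nrm f<R,\ \nrm{\vr_Nf}_H<\eps_0/2\}
\]
for suitable $R$ and $N$. If $\Gam\ll m_1$, we can make $U$ contain any given ball by enlarging $R$ and $\eps_0$. Put $T=\ln2/(C_*+1)<1$.

For $\tht_0\in U$ and $l\ge1$, consider the ordinary differential equation in $J_lX$
\[
\partial_t\tht^l+m(D)\tht^l+J_lB(\tht^l,\tht^l)=0,\qquad\tht^l(0)=J_l\tht_0.
\]
The norm $\nrm{\tht^l}$ does not increase. As long as $\nrm{\vr_N\tht^l}_H\le\eps_0$, \eqref{eq:absH} gives, for every $\vr\in\mathscr R$,
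\begin{align}\label{eq:diffineq}
\frac d{dt}\nrm{\vr\tht^l}_H^2+\nrm{m_1^{1/2}\vr\tht^l}_H^2\le2(C_*+1)\nrm{\vr\tht^l}_H^2.
\end{align}
For such times $t\le T$, it follows that
\begin{align}\label{eq:bound}
\nrm{\vr\tht^l(t)}_H^2+\int_0^t\nrm{m_1^{1/2}\vr\tht^l}_H^2\,ds\le4\nrm{\vr\tht_0}_H^2.
\end{align}
Similarly, \eqref{eq:absY} with $f=w=\tht^l$ gives $\nrm{\tht^l(t)}_Y\le2\nrm{\tht_0}_Y$. The choice $\vr=\vr_N$ in \eqref{eq:bound} yields the strict inequality $\nrm{\vr_N\tht^l}_H<\eps_0$. By continuity, $\tht^l$ exists and satisfies these bounds on all of $[0,T]$.

Now $\tht^l$ solves \eqref{eq:main} with right-hand side $(I-J_l)B(\tht^l,\tht^l)$, which is $O(l^{-1/4})$ in $Y$ by \eqref{eq:bilinear}. By \eqref{eq:stab} and \eqref{eq:interp}, $\tht^l$ converges in $C([0,T];Z)$. The limit $\tht$ is a solution, and it inherits \eqref{eq:small} and \eqref{eq:bound}. Taking $\vr=1$ gives the asserted bound in $L^2(0,T;H)$. Taking $\vr=\vr_{N'}$ with $N'\ge1$ gives
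\begin{align}\label{eq:tail}
\sup_{0\le t\le T}\nrm{(I-J_{N'})\tht(t)}_X\lesssim\nrm{\vr_{N'}\tht_0}_H.
\end{align}
The right side tends to zero as $N'\to\infty$, and $J_{N'}\tht\in C([0,T];X)$. Therefore $\tht\in C([0,T];X)$.

\subsection{Smoothing}
Choose $\lambda>0$ with $\lambda r\nu'\le1$ and $2\lambda\nu\le m_1$. Then $\vr=e^{\lambda t\nu}$ belongs to $\mathscr R$ for $0\le t\le T$. Its time dependence adds $2\lambda\nrm{\nu^{1/2}\vr\tht^l}_H^2$ to the right side of \eqref{eq:diffineq}, and the second term on the left absorbs this. Gronwall's inequality and the limit $l\to\infty$ prove (3).

\subsection{Uniqueness}
Two solutions in $C([0,T];X)$ have compact ranges in $X$. They therefore satisfy \eqref{eq:small} at all times, for some $R$ and $N$. If their data agree, \eqref{eq:stab} shows that they coincide.

\subsection{Continuous dependence on initial data}
Let $\tht_0,\tht_0'\in U$. We use \eqref{eq:stab} below frequency $N'$ and \eqref{eq:tail} above it, and obtain
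\[
\sup_{0\le t\le T}\nrm{\tht(t)-\tht'(t)}_X\le C_{N'}\nrm{\tht_0-\tht_0'}_X+C\nrm{\vr_{N'}\tht_0}_H.
\]
Let $\tht_0'\to\tht_0$, and then let $N'\to\infty$. This completes the proof of Theorem~\ref{thm:wp}.\qed

\section{Analysis of the Strain System}\label{sect:strain}

From now on we work under the hypotheses of Theorem~\ref{thm:ip}. We write $p_j,\om_j,q_j,\Gam_j$ for the values of these symbols at $2^j$, and $\Ccal_d=\{1/d\le|\xi|\le d\}$ for $d\ge2$.

By \eqref{eq:Iv}, $\Gam\in\Ml$ and $q_j/\Gam_j\to0$. Moreover $\Gam(r)\lesssim\Gam(s)$ for $r\le s$. This is clear unless $\be=2$ and $p$ is nonincreasing, and in that case $\Gam\approx I_q$. Since \eqref{cond:main} fails, there is an infinite set $\Ncal\subset\mathbb N$ for which one of the following holds.
\begin{description}
\item[Case I] $\Gam/m_1$ is unbounded, and $m_1(2^n)/\Gam_n\to0$ along $\Ncal$.
\item[Case II] $\be=2$, $\Gam\lesssim m_1$, $p$ is unbounded, and $m_1(2^n)\le K_0p_n$ on $\Ncal$ for some $K_0$.
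\end{description}
In Case II, $p$ increases to infinity. Also $I_{1/\om}$ is bounded, because $pI_{1/\om}\lesssim m_1$, and hence $\Gam\approx p$.

All limits in $n$ are taken along $\Ncal$. In both cases $\Gam_n\to\infty$, and for each fixed $d$,
\begin{align}\label{eq:errors}
\max_{1\le j\le n}\ \sup_{2^j/d\le y\le2^jd}\Big(q_j+\chi|p(y)-p_j|I_{1/\om}(2^j)+|m(y)-m(2^j)|\Big)=o(\Gam_n).
\end{align}
Indeed, any bounded set of indices $j$ contributes $O(1)$. The first two terms are $o(\Gam_j)$ as $j\to\infty$, the second by (B2). In Case I the third term is $O(m_1(2^n))$. In Case II it is $o(m_1(2^j))$ by (B2), and $m_1(2^j)\le m_1(2^n)\lesssim\Gam_n$.

Fix $M,L\ge1$ and put $\tau_n=L/\Gam_n$. We call $\tht$ \emph{$n$-admissible} if it is a solution on $[0,\tau_n]$, if $\nrm{\tht(t)}_X\le M$ there, and if $\tht_0$ is odd in $x_1$ and in $x_2$. Implicit constants may now depend on $M$ and $L$. All bounds, including those written with $o(\cdot)$, are uniform over $n$-admissible solutions and over $t\in[0,\tau_n]$.

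\subsection{Approximate symmetry}
We have no uniqueness theorem in this regime, so we cannot assume that $\tht$ stays symmetric. An estimate in the spirit of Yudovich's uniqueness proof \cite{Yu} provides a substitute. Let $\Pi$ be the average over the group of order four generated by
\[
f\mapsto-f(-x_1,x_2),\qquad f\mapsto-f(x_1,-x_2).
\]
Each element $\mathsf R$ of this group is an isometry of our spaces, and $B(\mathsf Rf,\mathsf Rg)=\mathsf RB(f,g)$ by \eqref{def:B}.

\begin{Lem}\label{lem:sym}
If $\tht$ is $n$-admissible, then $\vt=\Pi\tht$ satisfies $\vt(0)=\tht_0$, $\nrm{\vt(t)}_X\le M$, $\nrm{\vt(t)-\tht_0}_Y\lesssim t$, and
\[
\partial_t\vt+m(D)\vt+B(\vt,\vt)=E,\qquad\nrm{E(t)}_Y\lesssim2^{-6n}.
\]
\end{Lem}

\begin{proof}
Only the bound on $E=\Pi\big(B(\vt,\vt)-B(\tht,\tht)\big)$ needs proof. Each $\mathsf R\tht$ is a solution with datum $\tht_0$. Let $w=\tht-\mathsf R\tht$ and $N=2^{100n}$. By \eqref{eq:polar}, Lemma~\ref{lem:diff} with $G=\Gam$, and a splitting at frequency $N$,
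\[
\frac d{dt}\nrm w_Y^2\lesssim\nrm{\Gam^{1/2}w}_Y^2\lesssim\Gam(N)\nrm w_Y^2+N^{-2}\nrm w_H^2.
\]
Since $\Gam\in\Ml$, we have $\Gam(N)\tau_n\lesssim1$. Gronwall's inequality gives $\nrm w_Y\lesssim2^{-100n}$. Thus $\nrm{\tht-\vt}_Z\lesssim2^{-6n}$ by \eqref{eq:interp}, and \eqref{eq:bilinear} applies.
\end{proof}

\subsection{Evolution of a dyadic shell}
The function $\hat\vt$ is real and odd in each coordinate. For $1\le j\le n$ define
\begin{gather*}
F_j(t,\xi)=2^{j(2+\be)}\om_j\,\hat\vt(t,2^j\xi),\\
\sigma_j(t)=\int_{|\eta|\le2^j}\big(a(\eta)-\chi p_j\big)\eta_1\eta_2\,\hat\vt(t,\eta)\,d\eta,\qquad h_j(t)=\int_0^t\sigma_j(s)\,ds.
\end{gather*}
By Lemma~\ref{lem:V}, $|\sigma_j|\le V_\vt(2^j)\lesssim\Gam_n$, and so
\begin{align}\label{eq:hbdd}
|h_j(t)|\lesssim1.
\end{align}
Let $b_0=\nrm{J_1\vt}_H$, let $b_k=\nrm{(J_{2^k}-J_{2^{k-1}})\vt}_H$ for $k\ge1$, and put $c_j(t)=\sum_{k\ge0}2^{-|j-k|}b_k(t)$. Then
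\begin{align}\label{eq:cj}
\nrm{(c_j(t))_j}_{\ell^2}\le3M,\qquad\nrm{F_j(t)}_{L^2(\Ccal_d)}\le C_d\,c_j(t).
\end{align}
Finally, let $\Scal=\xi_2\partial_{\xi_2}-\xi_1\partial_{\xi_1}$ and $A_h\xi=(e^{-h}\xi_1,e^h\xi_2)$, so that $\partial_h(\phi\circ A_h)=\Scal(\phi\circ A_h)$.

\begin{Lem}\label{lem:shell}
Fix $d$. Uniformly over $1\le j\le n$ and over all $\phi$ supported in $\Ccal_d$ with $\nrm\phi_{C^2}\le1$,
\[
\Big|\int\big(\partial_tF_j+m(2^j)F_j\big)\phi\,d\xi+\sigma_j\int F_j\,\Scal\phi\,d\xi\Big|\le o(\Gam_n)\,c_j+C2^{-n}.
\]
\end{Lem}

\begin{proof}
Let $N=2^j$ and $\phi_j(\xi)=N^\be\om_j\phi(\xi/N)$, so that $\int\hat\vt\phi_j=\int F_j\phi$. We test the equation for $\hat\vt$ against $\phi_j$. The right-hand side contributes at most $C\nrm E_YN^{2+\be}\om_j\lesssim2^{-n}$. By \eqref{eq:errors} and \eqref{eq:cj}, replacing $m(\xi)$ by $m(N)$ costs $o(\Gam_n)c_j$. After symmetrization in $\eta$ and $\xi$, the nonlinear term is
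\[
Q=\iint_{|\eta|\le|\xi|}\big(a(\eta)-a(\xi)\big)(\eta\wedge\xi)\,\hat\vt(\eta)\hat\vt(\xi)\,\phi_j(\xi+\eta)\,d\eta\,d\xi.
\]
We must show that $Q=\sigma_j\int F_j\Scal\phi+o(\Gam_n)c_j$. By \eqref{eq:errors}, errors of size $q_jc_j$ are acceptable.

\subsubsection*{Case $|\eta|>N/2d$}
Since $|\xi+\eta|\le dN$, we have $|\xi|\approx|\eta|$ and $|\eta\wedge\xi|\le dN|\eta|$. When one variable is fixed, the other ranges over a set of area $O(N^2)$. Bounding $|\hat\vt(\eta)\hat\vt(\xi)|$ by the sum of the squares and using \eqref{eq:slow}, we find that this region contributes at most
\[
CN^{3+\be}\om_j\int_{|\eta|>N/2d}|\eta|^{\be-1}p(\eta)|\hat\vt|^2\,d\eta\lesssim q_j\int_{|\eta|>N/2d}\frac{N^2}{|\eta|^2}\jp\eta^{2+2\be}\om^2(\eta)|\hat\vt|^2\,d\eta\lesssim q_jc_j^2\lesssim q_jc_j.
\]

\subsubsection*{Case $|\eta|\le N/2d$}
The integrand vanishes unless $\xi\in N\Ccal_{2d}$, and then $|\eta|\le|\xi|$ holds automatically. We therefore integrate over the product set $\{|\eta|\le N/2d\}\times N\Ccal_{2d}$, and we expand
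\[
\phi_j(\xi+\eta)=\phi_j(\xi)+\eta\cdot\nabla\phi_j(\xi)+O(N^{\be-2}\om_j|\eta|^2).
\]
The first term contributes nothing, because $\hat\vt(-\eta)=\hat\vt(\eta)$. By the Cauchy--Schwarz inequality and \eqref{eq:slow},
\begin{align}\label{eq:L1}
\int_{N\Ccal_{2d}}|\hat\vt|\lesssim\frac{c_j}{N^\be\om_j},\qquad\int_{|\eta|\le N}|\eta|^3\big(a(\eta)+a(N)\big)|\hat\vt|\le\int_{|\eta|\le N}|\eta|^{1+\be}\big(p(\eta)+p_j\big)|\hat\vt|\lesssim Nq_j.
\end{align}
Since $|\eta\wedge\xi|\lesssim N|\eta|$, the remainder contributes $O(q_jc_j)$.

In the linear term, the monomials $\eta_1^2$ and $\eta_2^2$ in $(\eta\wedge\xi)(\eta\cdot\nabla\phi_j)$ integrate to zero by oddness. What remains is
\[
\int\widetilde\sigma(|\xi|)\,\hat\vt(\xi)\,\Scal\phi_j(\xi)\,d\xi,\qquad\widetilde\sigma(y)=\int_{|\eta|\le N/2d}\big(a(\eta)-a(y)\big)\eta_1\eta_2\,\hat\vt(\eta)\,d\eta.
\]
By \eqref{eq:L1}, the annulus $N/2d<|\eta|\le N$ contributes $O(q_j)$ to $\sigma_j$. Hence, for $N/d\le y\le dN$, \eqref{eq:hess} and \eqref{eq:errors} give
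\[
|\widetilde\sigma(y)-\sigma_j|\lesssim q_j+|a(y)-\chi p_j|\int_{|\eta|\le N}|\eta|^2|\hat\vt|\lesssim q_j+\chi|p(y)-p_j|I_{1/\om}(N)=o(\Gam_n).
\]
To conclude, note that $\int\hat\vt\,\Scal\phi_j=\int F_j\Scal\phi$ and $\int|\hat\vt\,\Scal\phi_j|\lesssim c_j$.
\end{proof}

Integration in time now shows that each shell is carried by its own hyperbolic flow.

\begin{Prop}\label{prop:transport}
Fix $d$ and a relatively compact set $\mathcal K\subset L^2(\Ccal_d)$. Then
\[
\sum_{j=1}^n\ \sup_{\phi\in\mathcal K}\Big|\int\Big(F_j(t,\xi)-e^{-tm(2^j)}F_j\big(0,A_{h_j(t)}\xi\big)\Big)\phi(\xi)\,d\xi\Big|^2=o(1).
\]
\end{Prop}

\begin{proof}
Suppose first that $\mathcal K$ consists of one smooth function $\phi$ supported in $\Ccal_d$. For $0\le s\le t$ put
\[
\phi^s=e^{-(t-s)m(2^j)}\,\phi\circ A_{h_j(s)-h_j(t)},\qquad\text{so that}\qquad\partial_s\phi^s=m(2^j)\phi^s+\sigma_j(s)\Scal\phi^s.
\]
By \eqref{eq:hbdd}, these functions are bounded in $C^2$ and supported in a fixed annulus. Lemma~\ref{lem:shell} therefore bounds $\frac d{ds}\int F_j(s)\phi^s$. Since $\det A_h=1$, the $j$-th integral in the statement is at most
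\[
o(\Gam_n)\int_0^{\tau_n}c_j(s)\,ds+C2^{-n}
\]
in modulus. By Minkowski's inequality and \eqref{eq:cj}, the $\ell^2$ norm of this over $j\le n$ is at most $o(\Gam_n)\tau_n+C\sqrt n\,2^{-n}=o(1)$.

In general, given $\delta>0$, cover $\mathcal K$ by finitely many balls of radius $\delta$ in $L^2$, centered at such smooth functions. By \eqref{eq:hbdd} and \eqref{eq:cj}, replacing $\phi$ by a center changes the $j$-th integral by at most $C\delta(c_j(t)+c_j(0))$. The sum is thus at most $C\delta^2+o(1)$, and $\delta$ is arbitrary.
\end{proof}

\section{Ill-posedness: Proof of Theorem \ref{thm:ip}}

\subsection{The initial data}
Let $\Acal=\{1/2<|\xi|\le1\}$. Put $\Phi(\xi)=\xi_1\xi_2\,\varphi(|\xi|)$, where $\varphi\in C_c^\infty((1/4,2))$ is nonnegative and equals $1$ on $[1/2,1]$. For $1\le k\le n$ set
\[
\kappa_k=\om_k^{-1}\min_{2^{k-1}\le r\le2^k}|p(r)-\chi p_n|.
\]
There is $\delta_0>0$, depending only on the symbols, such that
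\begin{align}\label{eq:kappa}
\nrm\kappa_{\ell^2}\ge\delta_0\Gam_n\qquad\text{for large }n.
\end{align}
For $\be<2$ this holds because $\kappa_k\approx q_k$ and $\Gam_n\to\infty$. For $\be=2$, monotonicity gives $\kappa_k=|p_k-p_n|/\om_k\gtrsim|p(r)-p_n|/\om(r)$ whenever $2^k\le r\le2^{k+1}\le2^n$, so \eqref{eq:kappa} follows from \eqref{cond:nondeg}. Define
\[
\hat g_n(\xi)=\sum_{k=1}^n\alpha_k\,2^{-k(2+\be)}\om_k^{-1}\,\Phi(2^{-k}\xi),\qquad\alpha_k=\frac{\kappa_k}{\nrm\kappa_{\ell^2}}+\one_{\{k=n\}}.
\]
Then $g_n$ is a real Schwartz function, odd in both variables, with $\xi_1\xi_2\hat g_n\ge0$. Since $\nrm\alpha_{\ell^2}\le2$, we have $\sup_n\nrm{g_n}_X<\infty$. The first term of $\alpha_k$ generates the strain, and the second supplies the shell whose growth we detect.

\subsection{Stretching of the highest shell}

\begin{Prop}\label{prop:key}
Given $\eps\in(0,1]$ and $M\ge1$, there is $L\ge1$ with the following property. For all large $n\in\Ncal$, no $n$-admissible solution has a datum satisfying
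\begin{align}\label{eq:data}
\xi_1\xi_2\hat\tht_0\ge\eps\,\xi_1\xi_2\hat g_n\quad\text{a.e.}\qquad\text{and, in Case II,}\quad\int\xi_1\xi_2\hat\tht_0\,d\xi\ge5K_0.
\end{align}
\end{Prop}

\begin{proof}
Suppose that such a solution exists. By \eqref{eq:data},
\begin{align}\label{eq:lower}
\xi_1\xi_2F_k(0,\xi)\ge\eps\alpha_k(\xi_1\xi_2)^2\one_\Acal(\xi),\qquad1\le k\le n.
\end{align}
The constants $C_1$, $h_*$ and $\delta_1$ below do not depend on $L$, which is chosen last.

\subsubsection*{Step 1: A limit on the stretching}
By \eqref{eq:slow}, there is $C_1$, depending only on $\om$, such that
\[
\nrm{F_n(t)}_{L^2(|\xi|\ge s)}\le C_1Ms^{-1/2},\qquad s\ge1.
\]
Let $\Psi=\xi_1\xi_2\one_{[1/2,2/3]^2}$, which is supported in $\Acal$. Choose $h_*\ge1$ so that $2C_1Me^{-h_*/4}\le\eps\nrm\Psi_{L^2}$. We claim that, for large $n$,
\begin{align}\label{eq:claim}
\text{no }t\in[0,\tau_n]\text{ satisfies both }|h_n(t)|=h_*\text{ and }t\,m(2^n)\le h_*/4.
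\end{align}
At such a time, apply Proposition~\ref{prop:transport} with $\mathcal K=\{\Psi\circ A_{h_*},\Psi\circ A_{-h_*}\}$. Both functions are supported in $\{|\xi|\ge e^{h_*}/2\}$. Since $\alpha_n\ge1$, \eqref{eq:lower} gives
\[
\eps e^{-h_*/4}\nrm\Psi_{L^2}^2\le\int F_n(t)\,\Psi\circ A_{h_n(t)}\,d\xi+o(1)\le\sqrt2\,C_1Me^{-h_*/2}\nrm\Psi_{L^2}+o(1).
\]
For large $n$ this contradicts the choice of $h_*$.

\subsubsection*{Step 2: Case I}
Here $\tau_nm(2^n)\to0$. By \eqref{eq:claim} and continuity, for large $n$,
\begin{align}\label{eq:hn}
|h_n|<h_*\quad\text{on }[0,\tau_n].
\end{align}
Let $\Theta(t,\eta)=\hat\tht_0(\eta)$ for $|\eta|\le1$, and let $\Theta(t,\eta)=e^{-tm(2^k)}\hat\tht_0(A_{h_k(t)}\eta)$ for $\eta\in2^k\Acal$, $1\le k\le n$. Define $\bar\sigma_j$ as $\sigma_j$, with $\Theta$ in place of $\hat\vt$. We first show that
\begin{align}\label{eq:sigmabar}
\max_{1\le j\le n}|\sigma_j-\bar\sigma_j|=o(\Gam_n).
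\end{align}
The unit ball contributes at most $C(1+\chi p_j)\nrm{\vt(t)-\tht_0}_Y\lesssim\Gam_n\tau_n\lesssim1$ to the difference. For $k\le j$, the shell $2^k\Acal$ contributes $(p_k+\chi p_j)/\om_k$ times the $k$-th integral in Proposition~\ref{prop:transport}, with test function
\[
\phi_{j,k}(\xi)=\one_\Acal(\xi)\,|\xi|^{\be-2}\xi_1\xi_2\,\frac{p(2^k\xi)-\chi p_j}{p_k+\chi p_j}.
\]
These functions are uniformly bounded and uniformly Lipschitz on $\Acal$, so they form a relatively compact subset of $L^2(\Ccal_2)$. Since $\sum_{k\le j}(p_k+\chi p_j)^2/\om_k^2\lesssim\Gam_j^2\lesssim\Gam_n^2$, the Cauchy--Schwarz inequality proves \eqref{eq:sigmabar}.

The map $A_h$ preserves $\eta_1\eta_2$, so $\eta_1\eta_2\Theta\ge0$. Let $\varsigma=-1$ if $\be=2$ and $p$ is nondecreasing, and let $\varsigma=1$ otherwise. For $r\le2^j\le2^n$ we have
\[
0\le\varsigma\big(a(r)-\chi p_j\big)\le\varsigma\big(a(r)-\chi p_n\big).
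\]
Hence $0\le\varsigma\bar\sigma_j\le\varsigma\bar\sigma_n$. Integrating in time and using \eqref{eq:hn} and \eqref{eq:sigmabar}, we obtain, for large $n$,
\[
|h_j(t)|\le|h_n(t)|+o(1)\le h_*+1,\qquad1\le j\le n.
\]
Unlike \eqref{eq:hbdd}, this bound does not depend on $L$. Now set
\[
\delta_1=\min_{|h|\le h_*+1}\int_\Acal(\xi_1\xi_2)^2\,\one_\Acal(A_h\xi)\,d\xi.
\]
The integral is continuous in $h$. It is positive, because by the intermediate value theorem some $\xi$ satisfies $|\xi|=|A_h\xi|=3/4$. Thus $\delta_1>0$. For large $n$ we have $e^{-tm(2^k)}\ge1/2$ for all $k\le n$, and $|\xi|^{\be-2}\ge1$ on $\Acal$. Therefore \eqref{eq:lower} and \eqref{eq:kappa} give
\[
\varsigma\bar\sigma_n(t)\ge\frac12\sum_{k=1}^n\kappa_k\int_\Acal\xi_1\xi_2F_k\big(0,A_{h_k(t)}\xi\big)\,d\xi\ge\frac{\eps\delta_1}2\sum_{k=1}^n\alpha_k\kappa_k\ge\frac{\eps\delta_0\delta_1}2\,\Gam_n.
\]
By \eqref{eq:sigmabar}, $|h_n(\tau_n)|\ge\eps\delta_0\delta_1L/2-o(1)$. This contradicts \eqref{eq:hn} if $L\ge4h_*/(\eps\delta_0\delta_1)$.

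\subsubsection*{Step 3: Case II}
Now
\[
-\frac{\sigma_n(t)}{p_n}=\int_{|\eta|\le2^n}\Big(1-\frac{p(\eta)}{p_n}\Big)\eta_1\eta_2\,\hat\vt(t,\eta)\,d\eta,
\]
and the factor in parentheses lies in $[0,1]$. Since $I_{1/\om}$ is bounded,
\[
\int_{|\eta|>R}|\eta|^2|\hat\vt(t)|\,d\eta\lesssim\Big(\int_R^\infty\frac{dr}{r\om^2(r)}\Big)^{1/2}\to0\qquad\text{as }R\to\infty,
\]
uniformly in $t$ and $n$. On each fixed ball, $p/p_n\to0$ uniformly. Also $\nrm{\vt(t)-\tht_0}_Y\lesssim\tau_n\to0$. It follows that $-\sigma_n/p_n=\int\eta_1\eta_2\hat\tht_0\,d\eta+o(1)$, so $-\sigma_n\ge4K_0p_n$ for large $n$.

Choose $L\ge(h_*/4K_0)\sup(\Gam/p)$. Then $|h_n|$ reaches $h_*$ at some time $t\le h_*/(4K_0p_n)\le\tau_n$. At that time $t\,m(2^n)\le h_*/4$, which contradicts \eqref{eq:claim}.
\end{proof}

\subsection{Non-existence}
Fix $\eps\in(0,1]$. For each $i\ge1$, let $L_i$ be given by Proposition~\ref{prop:key} with parameters $2^{-i}\eps$ and $M=i$. Choose $n_i\in\Ncal$ so large that the proposition applies and $L_i/\Gam_{n_i}\le1/i$. Set
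\[
\hat\tht_0=C_2\Phi+\eps\sum_{i\ge1}2^{-i}\hat g_{n_i},
\]
where $C_2=0$ in Case I and $C_2\int\xi_1\xi_2\Phi\,d\xi=5K_0$ in Case II. The series converges in $X$, and in Case I we have $\nrm{\tht_0}_X\le\eps\sup_n\nrm{g_n}_X$. Every term has the sign of $\xi_1\xi_2$, so \eqref{eq:data} holds for each pair $(2^{-i}\eps,n_i)$.

Suppose that $\tht\in L^\infty(0,T;X)$ is a solution with this datum, and take $i\ge\max\{1/T,\nrm\tht_{L^\infty(0,T;X)}\}$. Then $\tht$ is $n_i$-admissible with $M=i$ and $L=L_i$. This contradicts Proposition~\ref{prop:key} and proves (1).

\subsection{Norm inflation}
Let $\be<2$, so that we are in Case I. By \eqref{eq:slow}, $a(s)\lesssim a(r)\lesssim1$ for $1\le r\le s$. We split $V_f$ at frequency $N\ge1$ and use Lemma~\ref{lem:V} below that frequency. This gives
\begin{align}\label{eq:Vsup}
\sup_{y>0}V_f(y)\lesssim\Gam(N)\nrm f_H+N^{-1}\nrm f_{H^4}.
\end{align}
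Apply Lemma~\ref{lem:energy} with $W=\jp r^s$, $s\ge0$, and \eqref{eq:Vsup} with $N=1$. Apply also Lemma~\ref{lem:diff} with the weight \eqref{def:tom}, for which $\widetilde\Gam$ is bounded. We find that smooth solutions, and the approximations $\tht^l$, satisfy
\[
\frac d{dt}\nrm\tht_{H^s}\le C_s\nrm\tht_{H^4}\nrm\tht_{H^s},\qquad\frac d{dt}\nrm\tht_Y\le C\nrm\tht_{H^4}\nrm\tht_Y.
\]
The approximations converge for a short time by Section~\ref{sect:exist}, applied with $\widetilde\om$. Hence the datum $\tht_0=\eps g_n$ has a maximal solution that belongs to $C([0,T^*);Y\cap H^s)$ for all $s$, and $\nrm\tht_{H^4}$ is unbounded if $T^*<\infty$.

Given $\delta\in(0,1)$, choose $\eps\in(0,1]$ with $\eps\sup_n\nrm{g_n}_X\le\delta$. Put $M=1/\delta$, and take $L$ from Proposition~\ref{prop:key}. Suppose that $\nrm{\tht(t)}_X\le M$ on $[0,\tau_n]\cap[0,T^*)$. On that interval, Lemma~\ref{lem:energy} and \eqref{eq:Vsup} with $N=2^{5n}$ give
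\[
\frac d{dt}\nrm\tht_{H^4}\lesssim\big(\Gam_n+2^{-5n}\nrm\tht_{H^4}\big)\nrm\tht_{H^4},\qquad\nrm{\tht_0}_{H^4}\lesssim2^{4n}.
\]
As long as $\nrm\tht_{H^4}\le2^{5n}$, this implies $\nrm\tht_{H^4}\lesssim2^{4n}$, because $\Gam_n\ge1$ and $\Gam_n\tau_n=L$. For large $n$ the bound therefore persists on the whole interval. Thus $T^*>\tau_n$ and $\tht$ is $n$-admissible, contrary to Proposition~\ref{prop:key}. Consequently $\nrm{\tht(t_*)}_X>1/\delta$ for some $t_*<T^*$ with $t_*\le\tau_n$, and $\tau_n\le\delta$ for large $n$. This proves (2) and completes the proof of Theorem~\ref{thm:ip}.\qed

\end{document}
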